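# Inelastic collapse of the uniformly heated granular gas for every restitution coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ inelastic hard spheres in a periodic box of dimension $d\ge2$, driven by independent white noises, with or without friction. For one particle and a wall, it is known that the noise rules out infinitely many collisions in finite time when the restitution coefficient $r$ exceeds $e^{-\pi/\sqrt3}$. We show that the gas has no such threshold uniform in its size. For every $r<1$ and every volume fraction below close packing, the gas collapses with positive probability once the box is large enough. On the corresponding part of phase space it therefore has no steady state with locally finitely many collisions. For all but finitely many diameters the collapse is almost sure, and its time has finite mean.

## 1 Introduction

The uniformly heated granular gas consists of $N$ identical hard spheres of diameter $a<1/2$ in the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\geq2$. The spheres lose energy when they collide and receive energy from random forces. Between collisions they obey
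$$dx_i=v_i\,dt,\qquad dv_i=-\gamma v_i\,dt+\sigma\,dB^i_t,\qquad i=1,\dots,N,\tag{1.1}$$
where the $B^i$ are independent Brownian motions in $\mathbb R^d$. When spheres $i$ and $j$ touch, their velocities become
$$v_i^+=v_i-\tfrac{1+r}{2}\,p\,\omega,\qquad v_j^+=v_j+\tfrac{1+r}{2}\,p\,\omega.\tag{1.2}$$
Here $\omega$ is the unit vector from $x_i$ to $x_j$, and $p=(v_i-v_j)\cdot\omega>0$ is the *impact speed*.

The parameter $r\in(0,1)$ is the restitution coefficient, $\sigma>0$ is the strength of the heating and $\gamma\ge0$ is the friction. These rules define the motion up to the first accumulation point $\zeta$ of the collision times. The event $\{\zeta<\infty\}$ is called *inelastic collapse*.

Without noise, collapse was found by B. Bernu and R. Mazighi [5] and by S. McNamara and W. Young [16]. The latter also observed numerically that collapsing discs form nearly straight chains [17]. D. Benedetto and E. Caglioti [3] constructed special collapsing solutions on the line for $r$ close to $1$ and $N$ large. In dimension $d\ge2$, T. Zhou and L. Kadanoff [22] studied three spheres, and T. Dolmaire and J. Velázquez [9] proved that three spheres can collapse stably when $r$ is small.

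The heated model is due to D. Williams and F. MacKintosh [21] for $\gamma=0$, and to A. Puglisi et al. [20] for $\gamma>0$. S. Cornell, M. Swift and A. Bray [8] found that one randomly forced particle collapses onto a wall exactly when $r<e^{-\pi/\sqrt3}\approx0.163$. Rigorous treatments are in [12, 14]. The authors of [8] expected collapse to occur in many-body systems too. In the simulations of [18] it appears for $r<0.5$, and the theory of the heated gas [18, 19] takes for granted a steady state with finite collision frequency at weaker inelasticity. Steady states do exist for the corresponding Boltzmann equation [10]. To our knowledge, it has remained open whether heating excludes collapse for $r$ above some $r_*<1$ that does not depend on the size of the system.

We answer this question negatively. Fix any $r<1$ and any volume fraction below close packing, and let $a$ be small. Start from any configuration that can be deformed into one whose spheres are slightly separated. We prove that:

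**(a)** collapse has positive probability by any prescribed time;

**(b)** no invariant probability measure is carried by these states.

The collapse that we construct takes place in a slightly bent ring of about $1/a$ spheres going around the torus.

We then ask whether collapse is certain, and show that it is for all but finitely many $a$. The main difficulty is the case $\gamma=0$, where fast spheres could avoid each other for a long time. The argument combines local attraction, accessibility and return to compact sets. This plan is borrowed from the extinction theory of stochastic population models [2, 11].

**Outline of contents.** Section 2 constructs the process and states the results. In Section 3 we build a Lyapunov function near a ring and deduce (a) and (b). Section 4 gives a general criterion for almost sure collapse and applies it. Two preliminary propositions are proved in the appendix (Section 5).

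## 2 Notations and results

### 2.1 Notations

A linear change of time allows us to take $\sigma=1$. Collisions depend only on the relative motion, so we remove the centre of mass. Positions then lie in the flat torus $\mathbb X=(\mathbb T^d)^N/\mathbb T^d$, and velocities lie in
$$H=\Big\{v\in(\mathbb R^d)^N:\ \sum_i v_i=0\Big\},\qquad n:=\dim H=d(N-1).$$
Equation (1.1) becomes $dx=v\,dt$, $dv=-\gamma v\,dt+dB$, with $B$ a standard Brownian motion in $H$.

The *gap* of a pair $e=\{i,j\}$ is $g_e(x)=\operatorname{dist}(x_i,x_j)-a$. It is smooth and locally convex where $0<\operatorname{dist}(x_i,x_j)<1/2$. There we put
$$\nu_e=\nabla g_e,\qquad u_e=\nu_e\cdot v,$$
so that $|\nu_e|^2=2$. The rule (1.2) reads $v^+=v+\frac{1+r}2p\,\nu_e$ with $p=-u_e$.

Let $\mathcal C=\{g_e\ge0\ \forall e\}$ and $\mathcal C^\circ=\{g_e>0\ \forall e\}$. The state space $\mathcal M$ consists of the $z=(x,v)\in\mathcal C\times H$ such that either $x\in\mathcal C^\circ$, or exactly one gap $g_e$ vanishes and $u_e>0$. For a connected component $\Omega$ of $\mathcal C^\circ$, we write $\mathcal M_\Omega=\{z\in\mathcal M:x\in\overline\Omega\}$.

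### 2.2 Preliminaries

**Proposition 2.1.** *Start (1.1) from $z\in\mathcal M$. Almost surely, at the first positive time at which a gap vanishes, if there is one, exactly one gap $g_e$ vanishes, and $u_e<0$.*

The proof is in Appendix 5.1. Applying (1.2) and restarting, we obtain collision times $\tau_1<\tau_2<\cdots$ and a right-continuous strong Markov process $Z_t=(x_t,v_t)$ with lifetime $\zeta=\lim\tau_m$. We set $P_tf(z)=\mathbb E_z[f(Z_t);t<\zeta]$. Near a configuration with a single contact, $\mathcal C^\circ$ is a smooth half-space. Hence the process never leaves $\mathcal M_\Omega$.

Let $Q_t$ be the sum of $\frac{1-r^2}2p^2$ over the collisions in $(0,t]$. For $t<\zeta$,
$$|v_t|^2+Q_t=|v_0|^2+nt-2\gamma\int_0^t|v_s|^2ds+2\int_0^tv_s\cdot dB_s.\tag{2.1}$$
Stopping and Doob's inequality give
$$\mathbb E_z\sup_{t<T\wedge\zeta}|v_t|^2\le C_T(1+|v_0|^2).\tag{2.2}$$

**Definition 2.2.** The diameter $a$ is *regular* if there is no $x\in\mathcal C$ for which $0$ lies in the convex hull of $\{\nu_e(x):g_e(x)=0\}$.

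The configurations excluded here are the mechanically balanced ones of Y. Baryshnikov, P. Bubenik and M. Kahle [1].

**Proposition 2.3.** *For given $N$ and $d$, all but finitely many diameters are regular.*

This is proved in Appendix 5.2. If $a$ is regular, compactness gives $\theta\in(0,\frac12-a)$ such that
$$\Big|\sum_e\lambda_e\nu_e(x)\Big|\ge\theta\sum_e\lambda_e\tag{2.3}$$
for all $x\in\mathcal C$ and all $\lambda_e\geq0$ that vanish when $g_e(x)>\theta$.

Hard spheres can jam, so $\mathcal C^\circ$ need not be connected. The following definition selects the components we work in.

**Definition 2.4.** A configuration is *loose* if all distances between centres are at least $a(1+10\sqrt a)$. A component of $\mathcal C^\circ$ is *loose* if it contains a loose configuration.

### 2.3 Main results

Throughout, $d\geq2$ and $\gamma\ge0$ are arbitrary. We have not optimized the numerical constants.

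**Theorem 2.5.** *Suppose that*
$$Na>1,\qquad a\le10^{-6},\qquad 1-r\ge3000\,a^{3/2},\tag{2.4}$$
*and let $\Omega$ be a loose component. Then:*

*(a) $\mathbb P_z(\zeta\le t)>0$ for all $z\in\mathcal M_\Omega$ and $t>0$.*

*(b) $(P_t)$ has no invariant probability measure on $\mathcal M_\Omega$.*

For regular diameters, collapse is certain.

**Theorem 2.6.** *Under the hypotheses of Theorem 2.5, suppose also that $a$ is regular. Then there is $C<\infty$ such that*
$$\mathbb E_z\zeta\le C(1+|v|^2)\qquad\text{for all }z=(x,v)\in\mathcal M_\Omega.\tag{2.5}$$

**Corollary 2.7.** *Fix $r\in(0,1)$. Let $a\to0$ and $N\to\infty$ with the volume fraction tending to a positive limit below the sphere packing density of $\mathbb R^d$. Then loose components eventually exist and Theorem 2.5 applies to them. So does Theorem 2.6 whenever $a$ is regular.*

Indeed $Na\to\infty$, and for small $a$ the unit cube contains $N$ disjoint balls of diameter $a(1+10\sqrt a)$. For $d\geq3$, the same reasoning covers the Boltzmann–Grad scaling $Na^{d-1}=1$.

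If the size of the box is well chosen, three spheres are enough.

**Theorem 2.8.** *For every $N\ge3$ and $r\in(0,1)$ there is $a_1>1/N$ such that, for each $a\in(1/N,a_1)$, the bound (2.5) holds on some component $\Omega$ of $\mathcal C^\circ$.*

**Remark 2.9.** We do not estimate the constant $C$. It may be enormous, so the results are compatible with the long-lived states seen in simulations. They say nothing about continuing the motion beyond $\zeta$. Our mechanism uses a closed ring around the torus, and it does not cover $d=1$ or spheres in the whole space.

## 3 Collapse with positive probability

### 3.1 A Lyapunov function near a ring

**Definition 3.1.** Let $k\ge3$ and $\kappa>0$. A configuration $x^*\in\mathcal C$ is a *$(k,\kappa)$-ring* if, after relabelling, the following hold.

1. Its contacts are exactly the pairs $\{l,l+1\}$, $l\in\mathbb Z/k\mathbb Z$.
2. The unit vectors $\omega_l$ from $x_l$ to $x_{l+1}$ satisfy $1-\omega_l\cdot\omega_{l+1}<\kappa$.
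3. There is a $C^1$ curve $(x^b)_{0\le b<b_0}$ with $x^0=x^*$ along which these $k$ gaps all equal $b$.

Fix such a ring, put
$$\mu=4k^2\kappa,\qquad\chi=\min\{1,\;k(1-r^2)/4\},$$
and assume throughout this subsection that
$$\mu\le10^{-3}\chi^2.\tag{3.1}$$

The idea is as follows. In a straight ring, collisions conserve the speed $W$ at which the total gap $G$ closes. Bending slows the closing in proportion to the pressure, but inelasticity limits the pressure. The noise needs a time of order $W^2$ to change $W$, whereas the gap closes in time $G/W$. We therefore want $G/W^3$ to decrease.

Choose a small $\rho>0$ such that, in the closed ball of radius $\rho$ about $x^*$, only the pairs $\{l,l+1\}$ can touch and property 2 persists. Write $g_l,u_l$ for their gaps and normal velocities, and let
$$G=\sum_lg_l,\qquad W=-\sum_lu_l.$$
For $i\ne j$ in $\mathbb Z/k\mathbb Z$, let $[i,j)$ be the cyclic interval $\{i,\dots,j-1\}$. When $G>0$, define
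$$q_{ij}=\frac1G\sum_{l\in[i,j)}g_l-\frac12,\qquad c_{ij}=\sum_{l\in[i,j)}\Big(u_l+\frac{Wg_l}G\Big).$$
Both are antisymmetric in $(i,j)$, and $|q_{ij}|\le\frac12$. The $c_{ij}$ are the relative velocities along the ring after the uniform compression has been subtracted.

With $\langle f\rangle=k^{-2}\sum_{i\ne j}f_{ij}$, set
$$\mathcal E=\langle c^2\rangle,\qquad\mathcal V=\langle qc\rangle,\qquad\mathcal B=\langle q\,c|c|\rangle,\qquad Y=(\mathcal E-\chi\mathcal B)^{1/2}.$$
Here $\mathcal V$ is a virial. The quantity $\mathcal B$ is an interaction functional of the type introduced by J.-M. Bony [7], and used for granular kinetic equations in [4, 13]. Since $|q|\le\frac12$,
$$\tfrac12\mathcal E\le Y^2\le\tfrac32\mathcal E,\qquad|\mathcal V|\le Y.\tag{3.2}$$
Finally, let
$$\widehat W=W-\mu\mathcal V,\qquad\widehat Y=Y+2\mu\mathcal V\ \ge0.$$

**Lemma 3.2.** *At a collision in the ball, $\widehat W$ does not decrease and $\widehat Y$ does not increase.*

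**Proof.** Let $\{l,l+1\}$ collide, so that $g_l=0$ and $u_l=-p$. By (1.2), $u_l$ becomes $rp$ and $u_{l\pm1}$ decreases by $\frac{1+r}2p\,\omega_l\cdot\omega_{l\pm1}$. We split this change into two steps.

*First step.* Replace $u_l$ by $rp$, and decrease $u_{l\pm1}$ by $\frac{1+r}2p$. This preserves $W$, and it preserves $c_{ij}$ when $i,j\notin\{l,l+1\}$. For the colliding pair, $q_{l,l+1}=-\frac12$ and $c_{l,l+1}$ goes from $-p$ to $rp$. For each of the other $k-2$ indices $j$ we have $q_{lj}=q_{l+1,j}$, and for some number $m_j$,
$$(c_{lj},c_{l+1,j}):\quad\big(m_j-\tfrac p2,\;m_j+\tfrac p2\big)\longmapsto\big(m_j+\tfrac{rp}2,\;m_j-\tfrac{rp}2\big).$$
The sum of the two entries is unchanged, and the sum of their squares drops by $(1-r^2)p^2/2$. The functions $c^2\pm c|c|$ are convex, so the sum of the two values of $c|c|$ changes by at most $(1-r^2)p^2/2$. Therefore
$$\Delta\mathcal E=-\frac{(1-r^2)p^2}k,\qquad\Delta\mathcal V=-\frac{(1+r)p}{k^2},\qquad|\Delta\mathcal B|\le\frac{2p^2}{k^2}+\frac{(1-r^2)p^2}{2k}.$$
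By the definition of $\chi$ we have $\chi|\Delta\mathcal B|\le|\Delta\mathcal E|$. Hence $Y$ does not increase.

*Second step.* Add $\frac{1+r}2p(1-\omega_l\cdot\omega_{l\pm1})\geq0$ to $u_{l\pm1}$. Let $\delta\le2\kappa p$ be the sum of these two increments. Then $W$ decreases by $\delta$, and each $c_{ij}$ changes by at most $\delta$. So $\mathcal V$ changes by at most $\delta/2$. The map $c\mapsto(c^2-\chi q\,c|c|)^{1/2}$ is $2$-Lipschitz, so $Y$ changes by at most $2\delta$.

Over the whole collision we obtain $\Delta W=-\delta$, $\Delta Y\le2\delta$ and
$$\Delta\mathcal V\le-\frac p{k^2}+\kappa p\le-\frac p{2k^2}.$$
Thus $\mu\Delta\mathcal V\le-2\kappa p\le-\delta$, which gives both claims. $\square$

We now regard all these quantities as functions of $(g,u)$, and write $D=G\sum_lu_l\,\partial/\partial g_l$. Where $\widehat W>0$, put $y=\chi\widehat Y/\widehat W$.

**Lemma 3.3.** *If $\widehat W>0$ and $y\le6$, then*
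$$\frac1G\,D\Big(\frac G{\widehat W^3}\Big)\le-\frac1{2\widehat W^2}.$$
*If moreover $y\ge5$, then $Dy\le0$.*

**Proof.** We have $DG=-WG$, $DW=0$, $Dq_{ij}=c_{ij}$ and $Dc_{ij}=Wc_{ij}$. It follows that
$$D\mathcal E=2W\mathcal E,\qquad D\mathcal V=\mathcal E+W\mathcal V,\qquad D\mathcal B=\langle|c|^3\rangle+2W\mathcal B.$$
Hölder's inequality and (3.2) give $\langle|c|^3\rangle\ge\mathcal E^{3/2}\ge Y^3/2$. So, where $Y>0$,
$$DY\le WY-\tfrac\chi4Y^2.\tag{3.3}$$

By (3.1) and (3.2), $|\widehat Y-Y|\le0.002\,Y$. The condition $y\le6$ then gives $\chi Y\le6.02\,\widehat W$, and hence
$$|W-\widehat W|\le\mu Y\le0.01\,\widehat W,\qquad|D\widehat W|\le\mu(2Y^2+WY)\le0.08\,\widehat W^2.$$
The first claim follows, because
$$\frac1G\,D\Big(\frac G{\widehat W^3}\Big)=-\frac W{\widehat W^3}-\frac{3D\widehat W}{\widehat W^4}\le\frac{-0.99+0.24}{\widehat W^2}.$$
If $y\geq5$, then $Y>0$ and (3.3) yields
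$$D\widehat Y\le W\widehat Y-\big(\tfrac\chi4-4\mu\big)Y^2\le W\widehat Y-0.24\,\chi\widehat Y^2.$$
Consequently $Dy/y\le(1.01-0.24\,y+0.08)\widehat W<0$. $\square$

**Proposition 3.4.** *Assume (3.1), and let $\Omega$ be the component containing $x^b$ for small $b>0$. For every $t>0$ there is a nonempty open set $O\subset\Omega\times H$ on which $\mathbb P_z(\zeta\le t)\ge\frac12$.*

**Proof.** On the set where $\operatorname{dist}(x,x^*)\le\rho$, $G>0$ and $\widehat W>0$, define
$$\Phi=(y-5)_+^3+A\frac G{\widehat W^3}+\frac{\operatorname{dist}(x,x^*)^2}{\rho^2}+|v|^2.$$
The constant $A$ is chosen below. Before $\zeta$ at most one gap vanishes at a time, so $G>0$. By Lemma 3.2, $\Phi$ does not increase at collisions. A trajectory starting in $\{\Phi<1\}$ can therefore leave this set before $\zeta$ only by reaching $\Phi=1$.

On $\{\Phi<1\}$ we have $y<6$ and $|v|<1$. Between collisions,
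$$dg_l=u_l\,dt,\qquad du_l=\big(\nabla^2g_l(v,v)-\gamma u_l\big)dt+\nu_l\cdot dB,$$
and these coefficients are bounded. Itô's formula applies to $\Phi$. Indeed it applies to each $c_{ij}|c_{ij}|$, since $c|c|$ has a Lipschitz derivative, and the square root defining $Y$ matters only where $y\geq5$.

The drift of the first two terms of $\Phi$ is their image under $G^{-1}D$, plus bounded multiples of their first and second $u$-derivatives. By Lemma 3.3, the first part is at most $-A/(2\widehat W^2)$.

To bound the second part, note that $c_{ij}$, $\mathcal V$ and $\widehat W$ are linear in $u$ with bounded coefficients. Also $|\nabla_uY|\le C$ and $|\nabla_u^2Y|\le C/Y$, and $Y$ is comparable to $\widehat W$ when $5\le y\le6$. Finally, $AG/\widehat W^3<1$. The first and second $u$-derivatives in question are thus at most $C/\widehat W$ and $C/\widehat W^2$, with $C$ independent of $A$.

The last two terms of $\Phi$ have bounded drift, and $\widehat W$ is bounded. So the drift of $\Phi$ is at most $(C'-A/2)/\widehat W^2$, with $C'$ independent of $A$. Fix $A$ so large that this is at most $-1$.

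Let $S$ be the minimum of $\zeta$ and the hitting time of $\{\Phi=1\}$. If $\Phi(z)<1$, optional stopping at $S'=S\wedge\tau_m\wedge m$ gives
$$\mathbb E_z\Phi(Z_{S'})+\mathbb E_zS'\le\Phi(z).$$
Letting $m\to\infty$, we get $\mathbb E_zS\le\Phi(z)$ and $\mathbb P_z(S<\zeta)\le\Phi(z)$. Hence
$$\mathbb P_z(\zeta>t)\le(1+1/t)\,\Phi(z).$$

Since $\Phi$ is continuous, it remains to find points of $\Omega\times H$ where it is arbitrarily small. Take $x=x^b$ and $v=-w\,\partial_bx^b$ with $w>0$. Then all $g_l$ equal $b$ and all $u_l$ equal $-w$. So $c_{ij}=0$, $y=0$ and $\widehat W=kw$. With $b=w^4$, we find $\Phi\to0$ as $w\to0$. $\square$

### 3.2 Proof of Theorem 2.5

We construct a ring with little bending, and then show that the process can reach it. We call the second coordinate of a sphere its *height*.

**Lemma 3.5.** *Let $k=\lfloor1/a\rfloor+1$ and $s=k-1/a\in(0,1]$, and suppose that $6s<k$. Then $k$ spheres can be arranged in a $(k,120s/k^3)$-ring whose heights lie in an interval of length less than $2\sqrt a$.*

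**Proof.** Put $\sigma_l=\sin(2\pi l/k)$ and $F(\alpha)=\sum_l(1-\cos(\alpha\sigma_l))$. On $(0,1]$ we have $F'>0$ and $F(\alpha)\ge\frac13\sum_l\alpha^2\sigma_l^2=k\alpha^2/6$. So there is $\alpha_0\in(0,1)$ with $F(\alpha_0)=s$ and $\alpha_0^2\le6s/k$. For small $b\ge0$, the equation $F(\alpha_b)=k-1/(a+b)$ defines $\alpha_b$ smoothly. Set
$$x^b_{l+1}=x^b_l+(a+b)\big(\cos(\alpha_b\sigma_l),\ \sin(\alpha_b\sigma_l),\ 0,\dots,0\big).$$
Since $\sigma_{-l}=-\sigma_l$, the $k$ increments add up to $(1,0,\dots,0)$, and the chain closes on the torus.

Each increment advances the first coordinate by more than $a/2$, so non-consecutive spheres do not touch. At $b=0$,
$$1-\omega_l\cdot\omega_{l+1}\le\tfrac12(2\pi\alpha_0/k)^2\le12\pi^2s/k^3<120s/k^3.$$
The heights vary by at most $ka\alpha_0/2\le(1+a)\sqrt{6a}/2<2\sqrt a$. $\square$

**Lemma 3.6.** *Assume (2.4), and let $\Omega$ be loose. Then there is a $(k,120s/k^3)$-ring $x^*\in\mathcal C$ such that $x^b\in\Omega$ for small $b>0$.*

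**Proof.** Note that $k\le N$, because $Na>1$. Start from a loose configuration in $\Omega$, with heights represented in $[0,1)$. Multiply all heights by a factor decreasing from $1$ to $1-5\sqrt a$. All distances stay at least $(1-5\sqrt a)(1+10\sqrt a)a>a$.

Fix a small $b>0$. Translate the $k$ positions $x^b_l$ of Lemma 3.5 so that their heights lie in $(1-4\sqrt a,\,1-\sqrt a)$. We fill these positions from the highest to the lowest. Each time, take a highest sphere not yet used and move it as follows.

1. Raise it to height $1-\frac92\sqrt a$. It moves away from the unused spheres.
2. Move it at constant height until it is below its target. Its height differs from all other heights by more than $a$.
3. Raise it to the target. Its distances to the spheres already placed stay at least their final values.

No overlap occurs across the top of the box, since all heights stay below $1-\sqrt a$. The whole path thus lies in $\mathcal C^\circ$. Finally let $b$ decrease to $0$, keeping the unused spheres fixed. $\square$

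**Lemma 3.7.** *Let $\Omega$ be any component, let $O\subset\Omega\times H$ be nonempty and open, and let $t>0$. Then $\mathbb P_z(\tau_1>t,\ Z_t\in O)$ is bounded away from $0$ on compact subsets of $\Omega\times H$.*

**Proof.** Join $z$ to a point of $O$ in time $t$ by a smooth path $(x,\dot x)$ with $x$ in $\Omega$. This path solves (1.1) for some smooth driving function. The solution depends continuously on the initial state and on the driving function in the uniform norm. Since Wiener measure has full support, the probability is bounded below near $z$. Compactness finishes the proof. $\square$

We can now prove Theorem 2.5. For the ring of Lemma 3.6 we have $k>1/a\ge10^6$ and $\mu\le480/k\le10^{-3}$. Moreover, by (2.4),
$$10^{-3}\,\frac{k^2(1-r^2)^2}{16}\ge562\,k^2a^3>\frac{480}k.$$
So (3.1) holds. Proposition 3.4, Lemma 3.7 and the Markov property give (a) for $z\in\Omega\times H$. From any other state of $\mathcal M_\Omega$ the process enters $\Omega\times H$ immediately, so (a) holds there too.

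An invariant probability measure $\pi$ would satisfy $\int\mathbb P_z(\zeta>1)\,\pi(dz)=1$. This contradicts (a), and proves (b). $\square$

## 4 Almost sure collapse

### 4.1 A general criterion

The next result does not involve rings, and holds for every $r\in(0,1)$.

**Theorem 4.1.** *Let $a$ be regular and let $\Omega$ be a component of $\mathcal C^\circ$. Suppose that $\inf_{z\in O}\mathbb P_z(\zeta\le\frac12)>0$ for some nonempty open set $O\subset\Omega\times H$. Then (2.5) holds.*

We first apply it, and give its proof afterwards.

### 4.2 Proofs of Theorems 2.6 and 2.8

Under (2.4), we checked (3.1) for the ring of Lemma 3.6. Theorem 2.6 therefore follows from Proposition 3.4 and Theorem 4.1.

For Theorem 2.8, let $a\downarrow1/N$. In Lemma 3.5 we then have $k=N$ and $s\downarrow0$. So $\mu=480s/N\to0$ while $\chi$ stays fixed, and (3.1) eventually holds. By Proposition 2.3, $a$ is eventually regular. Proposition 3.4 and Theorem 4.1 apply again. $\square$

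### 4.3 Proof of Theorem 4.1

We need two facts. At bounded energy the process does not linger near the contacts (Proposition 4.2). At high energy it has a violent collision with probability bounded below (Proposition 4.5). The diameter $a$ is regular throughout this subsection.

**Proposition 4.2.** *For each $R$ there is a compact set $\mathcal K\subset\Omega\times H$ with the following property. If $z\in\mathcal M_\Omega$ and $|v|\le R$, then for some $t\in[0,1]$,*
$$\mathbb P_z(\zeta\le t\ \text{ or }\ Z_t\in\mathcal K)\ge\tfrac12.$$

**Proof.** We work on $[0,T]$ with $T=1\wedge\tau_m$. The constants $C_R$ below do not depend on $m$.

By Definition 2.2, a separating hyperplane and a partition of unity, there is a smooth vector field $\beta$ on $\mathbb X$ such that $\beta\cdot\nu_e\ge1$ whenever $x\in\mathcal C$ and $g_e(x)=0$. At a collision, $\beta(x)\cdot v$ increases by at least $p/2$. Itô's formula and (2.2) then show that the sum of the impact speeds in $[0,T]$ has mean at most $C_R$.

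Fix a pair $e$. Let $f$ be smooth and nondecreasing, equal to the identity on $[0,\theta/2]$ and constant on $[\theta,\infty)$. Put $g=f(g_e)$ and $u=\nabla g\cdot v$. Then $du=\nabla g\cdot dB+dF$, where the total variation of $F$ on $[0,T]$ has mean at most $C_R$.

Let $\varepsilon<\theta/2$ and $\delta>0$. The function $\sqrt{u^2+\delta^2}$ is convex and $1$-Lipschitz, with second derivative at least $1/(3\delta)$ on $[-\delta,\delta]$. Itô's formula for this function gives
$$\mathbb E_z\int_0^T\mathbf 1_{\{g<\varepsilon,\ |u|\le\delta\}}\,dt\le C_R\,\delta.$$
The product rule for $\min(g,\varepsilon)\,u$ gives
$$\mathbb E_z\int_0^T\mathbf 1_{\{g<\varepsilon\}}\,u^2\,dt\le C_R\,\varepsilon.$$
Taking $\delta=\varepsilon^{1/3}$ and letting $m\to\infty$, we obtain
$$\int_0^1\mathbb P_z\big(t<\zeta,\ g_e(x_t)<\varepsilon\big)\,dt\le C_R\,\varepsilon^{1/3}.$$
Sum over $e$ and use (2.2). For small $\varepsilon$, the set $\mathcal K=\{x\in\Omega,\ \min_eg_e\ge\varepsilon,\ |v|\le1/\varepsilon\}$ has the required property. $\square$

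The next lemma says that many gentle collisions cannot add up to a large deflection over a short distance.

**Lemma 4.3.** *Let $\gamma=0$. There are $\ell\in(0,\theta)$ and $C_1\ge1$, depending only on $N,d,a$, such that the following holds. Let $J\subset[0,\zeta)$ be a compact interval with $\int_J|v_t|\,dt\le\ell$. If the oscillation of $B$ on $J$ and all impact speeds in $J$ are at most $K$, then the oscillation of $v$ on $J$ is at most $C_1K$.*

**Proof.** Choose $\ell$ so small that, for every pair $e$ colliding in $J$, we have $g_e\le\theta$ throughout $J$ and the total variation of $\nu_e(x_t)$ on $J$ is at most $\theta^2/8$. Let $\bar\nu_e$ be the values of these vectors at one fixed time of $J$.

For a subinterval $J'$, let $I_e$ be the sum of $\frac{1+r}2p$ over the collisions of $e$ in $J'$, and let $I=\sum_eI_e$. We prove by induction that $I\le b_mK$ if at most $m$ distinct pairs collide in $J'$, starting from $b_0=0$. This implies the lemma.

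Let $s\le t$ be the first and last collision times of $e$ in $J'$. The post-collisional values $u_e(s)$ and $u_e(t)$ lie in $[0,K]$, and
$$u_e(t)-u_e(s)=\int_s^t\nabla^2g_e(v,v)\,dt'+\int_s^t\nu_e\cdot dB+\sum_{(s,t]}\nu_e\cdot\Delta v.$$
The first integral is nonnegative by convexity. The second is at most $2K$ in absolute value, by integration by parts. Hence $\sum_{(s,t]}\nu_e\cdot\Delta v\le3K$.

The induction hypothesis applies to the parts of $J'$ before $s$ and after $t$. Adding these and the collision at $s$, we get
$$\sum_{J'}\nu_e\cdot\Delta v\le K':=(5+4b_{m-1})K.$$
Let $S=\sum_fI_f\bar\nu_f$. Since $|\nu_e\cdot\nu_f-\bar\nu_e\cdot\bar\nu_f|\le\theta^2/2$, we have $\bar\nu_e\cdot S\le K'+\theta^2I/2$. Multiply by $I_e$, sum over $e$, and use (2.3):
$$\theta^2I^2\le|S|^2\le I\,(K'+\theta^2I/2).$$
Thus $I\le2K'/\theta^2$, which completes the induction. $\square$

We also need to know that a fast path with a Gaussian offset rarely grazes a sphere.

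**Lemma 4.4.** *Let $\xi$ be a centred Gaussian vector in $\mathbb R^d$ with covariance $\varsigma^2\mathrm{Id}$, $0<\varsigma\le1$. Let $\eta:[0,h]\to\mathbb R^d$ be Lipschitz with $|\dot\eta-w|\le L$ a.e., where $4L\le|w|\le1/h$. Consider the event that*
$$\xi+\eta(t)=m+a\omega\quad\text{and}\quad|\omega\cdot w|\le2L$$
*for some $t\in[0,h]$, some $m\in\mathbb Z^d$ and some unit vector $\omega$. Its probability is at most $CL^2/(\varsigma|w|^2)$, with $C=C(d,a)$.*

**Proof.** Let $\varphi_\varsigma$ be the density of $\xi$. On the band $|\omega\cdot w|\le2L$, the map $(t,\omega)\mapsto m+a\omega-\eta(t)$ has Jacobian $a^{d-1}|\omega\cdot\dot\eta|\le3L$. By the area formula, the probability is at most
$$3L\sum_m\int_0^h\int_{|\omega\cdot w|\le2L}\varphi_\varsigma\big(m+a\omega-\eta(t)\big)\,d\omega\,dt.$$

Take the first axis along $w$ and write $\omega=(\sin\psi,\omega'\cos\psi)$ with $\omega'\in S^{d-2}$. Then $\cos\psi\ge\frac12$, and $\psi$ ranges over an interval of length at most $CL/|w|$. The density is a product of a transverse and a longitudinal factor. The integral of the transverse factor in $\omega'$ is at most $C/\varsigma$, uniformly in $t$ and $\psi$. The integral of the longitudinal factor in $t$ is at most $2/|w|$. So each double integral is at most $CL/(\varsigma|w|^2)$.

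To sum over $m$, use $\varphi_\varsigma(x)\le2^{d/2}e^{-|x|^2/4}\varphi_{\sqrt2\varsigma}(x)$ and apply the same bound to $\varphi_{\sqrt2\varsigma}$. The argument $x$ stays within distance $2$ of $m-\eta(0)$, so the exponential factors have a bounded sum. $\square$

**Proposition 4.5.** *Let $\gamma=0$. For $K\geq1$, let $\mathcal S_K$ be the event that $\zeta>2$ and all impact speeds in $[0,2]$ are at most $K$. There is $c_1>0$, independent of $K$, such that $\mathbb P_z(\mathcal S_K)\le1-c_1$ whenever $|v|$ exceeds some $R(K)$.*

**Proof.** Fix $K$ and let $V=|v_0|\to\infty$. All estimates are uniform in the initial state.

*Step 1: velocity classes.* Some initial relative speed $|v_i-v_j|$ is at least $V/\sqrt N$. Let $\Lambda=100\sqrt N$. By the pigeonhole principle, for some $U=\Lambda^{-m}V/\sqrt N$ with $0\le m<N^2$, no initial relative speed lies in $[U/\Lambda,U)$. In particular, $U$ is comparable to $V$.

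The relation $|v_i-v_j|<U/\Lambda$ is then an equivalence relation with at least two classes. Call a pair *external* if its members lie in different classes. Decompose vectors of $H$ orthogonally as $v=v^{\rm c}+v^{\rm int}$, where $v^{\rm c}$ is constant on each class and $v^{\rm int}$ has sum zero on each class. Then $|v_0^{\rm int}|\le U/100$.

*Step 2: a time window without external collisions.* Put $h_0=\ell/(2V)$ and $h=h_0/(2N^2)$. For an external pair $e$, consider the times $t\le h_0$ at which $|g_e(x_0+tv_0)|\le V^{-1/2}$. Only one periodic image is involved, and the squared distance is quadratic in $t$ with leading coefficient at least $U^2$. These times thus lie in two intervals of length $O(V^{-5/4})=o(h)$.

There are fewer than $N^2$ such intervals in total. So there is a deterministic window $[s_0,s_0+h]\subset[0,h_0]$ that misses all of them. Let $\tau$ be the first external collision time in $[s_0,\zeta)$, with $\tau=\infty$ if there is none.

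Let $\mathcal G$ be the event on which the following hold.

- The oscillation of $B$ on every subinterval of $[0,2]$ of length $h_0$ is at most $1$.
- For $t<2\wedge\zeta$, we have $|v_t|\le2V$.
- For $s_0\le t<2\wedge\tau\wedge\zeta$, we have $|v^{\rm c}_t-v^{\rm c}_{s_0}|\le U/100$ and $|v^{\rm int}_t|\le|v^{\rm int}_{s_0}|+U/100$.

Then $\mathbb P_z(\mathcal G)\to1$. Indeed, $(1+|v|^2)^{1/2}$ has only downward jumps, drift at most $n$, and a martingale part with bracket at most $t$. On $[s_0,\tau)$ the same is true of $(1+|v^{\rm int}|^2)^{1/2}$, and $v^{\rm c}$ has the increments of $B^{\rm c}$.

On $\mathcal S_K\cap\mathcal G$, Lemma 4.3 shows that $v$ oscillates by at most $C_1K$ on each subinterval of $[0,2]$ of length $h_0$. This has two consequences for large $V$. First, $x_t$ stays within $O(1/V)$ of $x_0+tv_0$ for $t\le h_0$, so $\tau>s_0+h$. Second, $|v_t-v_0|\le U/10$ on $[s_0,\tau\wedge2)$, so all external relative speeds lie in $[U/2,3V]$ there.

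*Step 3: comparison with non-interacting classes.* Condition on the past at time $s_0<\zeta$. From then on, run an auxiliary system with the same noise, in which external pairs pass through each other. If it collapses, set its internal velocities to zero afterwards. It agrees with the true system up to $\tau\wedge\zeta$, and its internal motion depends only on $B^{\rm int}$.

In the auxiliary system, the lifted relative position of an external pair at time $s_0+t$ is
$$\eta^0(t)+\int_0^tb(t')\,dt'.$$
Here $\eta^0$ is locally Lipschitz and determined by $B^{\rm int}$. The process $b$ is an independent Brownian motion in $\mathbb R^d$ with variance parameter $\varrho\in[1/N,2]$.

For $0<s\le1$, the vector $\xi_s=\int_0^sb(t')\,dt'-\frac s2b(s)$ is Gaussian with covariance $\frac{\varrho s^3}{12}\mathrm{Id}$. It is independent of $\eta^0$ and of $(b(t))_{t\ge s}$. For $t\ge s$, the relative position is therefore $\xi_s+\eta_s(t)$, where the path $\eta_s$ is independent of $\xi_s$.

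Take $s=1$. The density of $\xi_1$ modulo $\mathbb Z^d$ is bounded below. So a given external pair overlaps in the auxiliary system at time $s_0+1$ with probability at least $2c_1$, where $c_1=c_1(N,d,a)>0$. True spheres never overlap, hence
$$\mathbb P_z(\zeta>2,\ \tau>s_0+1)\le1-2c_1.\tag{4.1}$$

Now take $s=mh$ with $1\le m\le1/h$, and put $L=2C_1K$. Suppose that $\mathcal S_K\cap\mathcal G$ holds and that the given pair collides at time $\tau\in(s_0+s,s_0+s+h]$. Let $w$ be the right derivative of $\eta_s$ at $s$. By Step 2, $U/2\le|w|\le3V$, and $|\dot\eta_s-w|\le L$ until the collision. The contact direction satisfies $|\omega\cdot w|\le K+L\le2L$.

Condition on $\eta_s$, stop it when $|\dot\eta_s-w|$ first exceeds $L$, and apply Lemma 4.4. Summing over $m$ and over the external pairs gives
$$\mathbb P_z\big(\mathcal S_K\cap\mathcal G\cap\{\tau\le s_0+1\}\big)\le\frac{CK^2}{V^2}\sum_{m\ge1}(mh)^{-3/2}=O(V^{-1/2}).$$
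Together with (4.1), this yields $\mathbb P_z(\mathcal S_K)\le1-2c_1+o(1)$. $\square$

We now finish the proof of Theorem 4.1. Its hypothesis, Proposition 4.2, Lemma 3.7 and the Markov property show that, for every $R$,
$$c(R):=\inf\{\mathbb P_z(\zeta\le2):z\in\mathcal M_\Omega,\ |v|\le R\}>0.$$
Let $\Psi=|v|^2+M$, with $M>0$ to be chosen. By (2.1) and Fatou's lemma,
$$P_2\Psi(z)\le\Psi(z)+2n-\mathbb E_z[Q_2;\zeta>2]-M\,\mathbb P_z(\zeta\le2).\tag{4.2}$$

We first find $R$ such that $P_2\Psi\le\Psi-1$ for $|v|>R$ and all large $M$.

- If $\gamma=0$, choose $K\geq1$ with $\frac{1-r^2}2K^2c_1\ge2n+1$, and take $R=R(K)$. For $M\ge\frac{1-r^2}2K^2$, the claim follows from (4.2) and Proposition 4.5.
- If $\gamma>0$, Itô's formula for $e^{2\gamma t}|v_t|^2$ gives $P_2\Psi\le e^{-4\gamma}|v|^2+2n+M$. Choose $R$ with $(1-e^{-4\gamma})R^2\ge2n+1$.

If also $Mc(R)\ge2n+1$, then (4.2) gives the same inequality for $|v|\le R$. Thus $P_2\Psi\le\Psi-1$ on $\mathcal M_\Omega$. Iterating, we obtain $\sum_{m\ge0}\mathbb P_z(\zeta>2m)\le\Psi(z)$, and so $\mathbb E_z\zeta\le2\Psi(z)$. $\square$

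## 5 Appendix

### 5.1 Proof of Proposition 2.1

Run (1.1) without collisions, and fix $0<t_0<t_1$. The law of $(x_t,v_t)$ is the projection of a nondegenerate Gaussian law, so its density is bounded uniformly for $t\in[t_0,t_1]$. By a countable union, we may restrict to the event that on $[t_0,t_1]$ the velocity is bounded by $R$ and is $\frac25$-Hölder with constant $R$.

Divide $[t_0,t_1]$ into intervals $[t,t+h]$. If $g_e=u_e=0$ somewhere in such an interval, then at time $t$ we have $|u_e|\le Ch^{2/5}$ and $|g_e|\le Ch^{7/5}$. This has probability $O(h^{9/5})$.

If two gaps $g_e$ and $g_f$ vanish together in the interval, then $|g_e|,|g_f|\le Ch$ at time $t$. Their gradients are uniformly linearly independent, since $|\nu_e\cdot\nu_f|\le1$. So this has probability $O(h^2)$.

There are $O(1/h)$ intervals. Letting $h\to0$ shows that grazing contacts and simultaneous contacts have probability zero. At a first contact $u_e\le0$, and therefore $u_e<0$. $\square$

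### 5.2 Proof of Proposition 2.3

Choose a nonempty set $E$ of pairs, and a vector $m_e\in\{-1,0,1\}^d$ for each $e=\{i,j\}\in E$ with $i<j$. Put $f_e(x)=|x_j-x_i-m_e|^2$ on $(\mathbb R^d)^N$. Consider the real algebraic set of triples $(x,\lambda,c)$ satisfying
$$f_e(x)=c\quad(e\in E),\qquad\sum_{e\in E}\lambda_e=1,\qquad\sum_{e\in E}\lambda_e\nabla f_e(x)=0.$$
It has finitely many connected components. Any two points of a component are joined by a continuous semialgebraic path, which is $C^1$ outside a finite set [6, Chapter 2]. Along such a path,
$$\dot c=\sum_e\lambda_e\nabla f_e(x)\cdot\dot x=0.$$
So $c$ takes finitely many values. If $a$ is not regular, then $a^2$ is one of these values for one of the finitely many choices of $E$ and $(m_e)$. $\square$
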